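\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it (#2)}\ }

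\begin{document}

\title[Stable equilibria of the modified Mullins-Sekerka flow]{Length scale, curvature and topology of the stable equilibria of the modified Mullins-Sekerka flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori estimates for all stable critical sets of the sharp-interface Ohta-Kawasaki energy in the flat three-torus, with no assumption on their energy or topology. If $\gamma$ is the strength of the nonlocal term, the curvature is at most $C(1+\gamma)^{1/3}$, the total curvature is at most $C(1+\gamma)$, and the two phases are equidistributed above the scale $(1+\gamma)^{-1/3}$. Unless the set is a periodic lamellar pattern, the width of its widest domain is comparable to this scale. For small $\gamma$, every stable set is lamellar or has connected boundary of genus at most three. These conclusions apply to every smooth attracting equilibrium of the modified Mullins-Sekerka flow.
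\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the geometry of arbitrary stable equilibria in a three-dimensional periodic model of microphase separation. Let $\T^3=\R^3/\Z^3$ and $\gamma>0$. For $E\subset\T^3$ put $u_E:=2\chi_E-1$ and $m:=\int_{\T^3}u_E$, and let $v_E$ be the solution with zero average of $-\Delta v_E=u_E-m$. The sharp-interface form of the Ohta-Kawasaki energy \cite{OK} is
\begin{equation}\label{J}
J(E):=P(E)+\gamma\int_{\T^3}|Dv_E|^2,
\end{equation}
where $P$ is the perimeter in $\T^3$. It is dissipated, at fixed volume, by the modified Mullins-Sekerka flow. In this flow the normal velocity of $\pa E$ is the jump of the normal derivative of the harmonic extension of $H+4\gamma v_E$, where $H$ is the mean curvature. The equilibria are the {\em critical sets}, for which $H+4\gamma v_E$ is constant on $\pa E$. A critical set is {\em stable} if the second variation of $J$ at fixed volume is nonnegative.

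Acerbi, Fusco, Julin and Morini \cite{AFJM} proved that a strictly stable critical set attracts, up to translations, all nearby sets of the same volume. De Gennaro and Kubin \cite{DK} recently extended this to every dimension. Conversely, since $J$ decreases along the flow, an equilibrium with this property is stable. Thus, degenerate cases aside, the attracting equilibria are precisely the stable critical sets, and one would like to know what these look like.

For $\gamma=0$ the answer is a theorem of Ros \cite{Ros06,Ros07}: a stable set is bounded either by parallel flat tori or by a connected surface of genus at most three. As pointed out in \cite{AFJM}, a classification is missing for $\gamma>0$. Formal arguments, see Nishiura and Ohnishi \cite{NO} and especially Muratov \cite{Mu}, predict that stability alone forces a pattern to live on the length scale $\gamma^{-1/3}$ when $\gamma$ is large. Our purpose is to turn this prediction into a theorem, and to find what replaces the result of Ros.

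We call $E$ {\em lamellar} if $\pa E$ is a union of parallel flat tori. We denote by $B$ the second fundamental form of $\pa E$ and set
\[
r(E):=\max_{x\in\T^3}\dist(x,\pa E),\qquad \ell:=(1+\gamma)^{-1/3}.
\]
Thus $r(E)$ is the radius of the largest ball contained in one of the two phases.

\medskip
\noindent{\bf Main Result.} {\em For every $m\in(-1,1)$ there exist $C,\gamma_0>0$ such that, for all $\gamma>0$, every smooth stable critical set $E\subset\T^3$ with $\int u_E=m$ has the following properties.
\begin{itemize}
\item[(i)] $|B|\le C/\ell$ on $\pa E$ and $|Dv_E|\le C\ell$ in $\T^3$.
\item[(ii)] $\int_{\pa E}|B|^2\le C(1+\gamma)$. Hence the Euler characteristics of the components $\Sigma_i$ of $\pa E$ satisfy $\sum_i|\chi(\Sigma_i)|\le C(1+\gamma)$.
\item[(iii)] For every ball $B_\rho(x)$ with $\rho\ge C\ell$,
\[
\Bigl|\fint_{B_\rho(x)}u_E-m\Bigr|\le \frac{C\ell}{\rho}\qquad\text{and}\qquad P(E;B_\rho(x))\ge\frac{\rho^3}{C\ell}\,.
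\]
\item[(iv)] Either $E$ is lamellar, or $\ell/C\le r(E)\le C\ell$.
\item[(v)] If $\gamma<\gamma_0$, then either $E$ is lamellar, or $\pa E$ is connected and has genus at most three.
\end{itemize}}
\medskip

Let us comment on the statement. Lamellar critical sets are explicit periodic patterns (Remark~\ref{rm:lam}). They must be singled out in (iv) and (v), because they are strictly stable as soon as they have sufficiently many layers \cite{ChSt,AFM}. By (iv) they are the only stable sets that are much finer than $\ell$. In particular, stable sets obey no a priori bound on the perimeter, and this is the main obstacle in the proof. Another consequence of (iv) is that a non-lamellar $1/N$-periodic critical set is unstable in $\T^3$ once $N>C/\ell$. This applies to the gyroid-like sets of Cristoferi \cite{Cr}, whose dynamical stability under $1/N$-periodic perturbations was shown in \cite{AFJM}.

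We also say what is not proved. For large $\gamma$ we obtain estimates, not a list of shapes. Moreover, the lower bound in (iv) concerns the widest domain. We do not exclude that a non-lamellar stable set contains stacks of thin layers elsewhere, and so we do not obtain the upper bound $P(E)\le C/\ell$. By (ii), however, the part of $\pa E$ where $|B|\ge s/\ell$ has area at most $Cs^{-2}/\ell$.

As far as we know, the earlier general results on the scale $\gamma^{-1/3}$ concern {\em global} minimizers. They include the scaling law of Choksi \cite{Ch}, the uniform distribution of energy proved by Alberti, Choksi and Otto \cite{ACO}, and the uniform distribution of density proved by Spadaro \cite{Sp}. For the global minimality of lamellae see \cite{ST,MSt} and the recent paper of Reggiani \cite{Re}. Such results give no information on a stable set whose energy is far above the minimum. The literature on merely stable sets deals mostly with particular families, such as wriggled lamellae and droplets \cite{RW1,RW2}, or with weak interaction, as in Julin's characterization of the ball in the whole space \cite{Ju}.

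We now outline the argument. Estimate (i) is proved by blow-up, following the scheme used for stable minimal and constant mean curvature surfaces \cite{Sch,RR}. The new difficulty is that the field $\gamma Dv_E$ is not controlled, so we blow up field and curvature together. In the limit the field acts as a uniform gravity, and there are stable limits, namely horizontal planes with the heavy phase below. They are avoided by the choice of the base point: a maximum principle shows that, at some point where the field is largest, the interface does not have the favourable orientation. A Rayleigh-Taylor instability then gives a contradiction. To produce it we need area bounds, and we show that sheets can accumulate only where the field vanishes. Here we use the classical idea that the normalized gap between collapsing sheets is a positive Jacobi field (see for instance \cite{MR}), applied to both orientations at once. Integrating the equation of the gap yields (ii).

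The lower bound in (iv) and statement (v) rest on a rigidity theorem for critical sets, in which stability plays no role. Let $z$ be the harmonic extension of $-H$. Criticality gives
\[
\int_{\T^3}|Dz|^2=4\gamma\int_{\T^3}(u_E-m)\,z .
\]
When both phases consist of thin layers, we show that the right-hand side is, up to errors that can be absorbed, a {\em negative} multiple of the Dirichlet integral of the thickness of the layers. Hence both sides vanish.

The paper is organized as follows. Section~\ref{sec:prel} contains the definitions and some facts on surfaces of bounded curvature. We prove the a priori estimates in Section~\ref{sec:est}, and the rigidity and classification results in Section~\ref{sec:rig}. The proofs of the auxiliary statements are collected in Section~\ref{sec:tech}.

\section{Stable sets and surfaces of bounded curvature}\label{sec:prel}

Subsets of $\T^3$ are identified with their periodic extensions. They are always open, smooth, nonempty and different from $\T^3$. We write $\Sigma=\pa E$, $\nu$ for the outer normal, $B=D_\tau\nu$, $H=\tr B$, and $K$ for the Gauss curvature, so that $|B|^2=H^2-2K$. Integrals over surfaces are taken with respect to $\Ha^2$. Unless otherwise stated, $C$ and the constants implicit in $O(\cdot)$ are absolute.

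If $E$ is critical, with $H+4\gamma v_E=\lambda$ on $\Sigma$, we set $w:=4\gamma v_E-\lambda$. Then $w\in W^{2,p}$ for all $p<\infty$, and
\begin{equation}\label{EL}
H=-w\quad\text{on }\Sigma,\qquad -\Delta w=4\gamma(u_E-m)\quad\text{in }\T^3 .
\end{equation}
The second variation of $J$ at $E$, computed in \cite{ChSt,AFM}, is
\begin{gather*}
\pa^2J(E)[\vphi]=Q(\vphi)+8\gamma\int_\Sigma\int_\Sigma G(x,y)\vphi(x)\vphi(y),\\
Q(\vphi):=\int_\Sigma|D_\tau\vphi|^2+(\pa_\nu w-|B|^2)\vphi^2 .
\end{gather*}
Here $G$ is the Green's function of $\T^3$, which satisfies $|G(x,y)|\le C/\dist(x,y)$.

\begin{definition}
A critical set $E$ is {\em stable} if $\pa^2J(E)[\vphi]\ge0$ for all $\vphi\in H^1(\Sigma)$ with $\int_\Sigma\vphi=0$.
\end{definition}

Under a dilation of space by a factor $s$, the equations \eqref{EL} are preserved if $w$ is replaced by $s^{-1}w(\cdot/s)$ and $\gamma$ by $s^{-3}\gamma$. The form $Q$ and the integral $\int_\Sigma|B|^2$ are invariant. For a unit vector $e$ let $\nu_e:=\nu\cdot e$. From $\Delta_\tau\nu+|B|^2\nu=D_\tau H$ and $H=-w$ we get
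\begin{equation}\label{jacobi}
-\Delta_\tau\nu_e+(\pa_\nu w-|B|^2)\nu_e=\pa_ew\qquad\text{on }\Sigma .
\end{equation}

\begin{remark}\label{rm:lam}
If $E$ is lamellar and critical, then $w$ depends on one variable, vanishes on every interface and is quadratic in each layer. Therefore $|Dw|$ takes the same value on all interfaces, and all layers of the same phase have the same thickness. This means that $E=\{x:\ \xi\cdot x+c\in(0,\frac{1+m}2)+\Z\}$ for some $\xi\in\Z^3\setminus\{0\}$ and $c\in\R$.
\end{remark}

Next we describe a surface of bounded curvature whose area is not controlled. In the following two lemmas $\Sigma$ is the boundary of a smooth open subset of $\R^3$, with $|B|\le\Lambda$. The number $\de>0$ is a small absolute constant.

\begin{lemma}[Sheets]\label{lm:sheets}
The tangent planes at two points of $\Sigma$ at distance $s$ form an angle at most $C\sqrt{\Lambda s}$. Take coordinates with origin at $y\in\Sigma$ and with $T_y\Sigma$ horizontal. Then $\Sigma\cap B_{20\de/\Lambda}$ is covered by finitely many disjoint graphs over $\{|x'|<100\de/\Lambda\}$, contained in $\Sigma$ and with slope at most $1/100$.
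\end{lemma}

We call these graphs {\em sheets}. They are ordered by height, and consecutive sheets have opposite orientations. Fix $\sigma\in\{+1,-1\}$ and $j\in\{1,2,3\}$. For $y\in\Sigma$ let $\omega:=\sigma\nu(y)$, and let $t(y)=t_j^\sigma(y)\in(0,\infty]$ be the $j$-th positive number $s$ such that $y+s\omega\in\Sigma$. If $t(y)<\de/\Lambda$, let $\Sigma'$ be the sheet through $y+t(y)\omega$ and let $\pi(y)$ be the point of $\Sigma'$ closest to $y$. We write
\[
\pi(y)=y+k(y)\,\omega',\qquad k(y)>0,\quad \omega'=(-1)^j\sigma\,\nu(\pi(y)),
\]
and call $k$ the {\em gap function}. We denote by $\vartheta$ the angle between $\omega$ and $\omega'$. We also set $h:=\sigma H(y)$ and $A':=(-1)^j\sigma B(\pi(y))$.

\begin{lemma}[Gap functions]\label{lm:gap}
The set $U:=\{t<\de/\Lambda\}$ is open in $\Sigma$, and $t,k,\pi$ are smooth on $U$. Moreover:
\begin{itemize}
\item[(a)] $y$ is the $j$-th point of $\Sigma$ on the half-line from $\pi(y)$ in the direction $-\omega'$, so $\pi$ is injective. The image of $\pi$ contains every point of $\Sigma$ for which this $j$-th point is at distance at most $\de/(2\Lambda)$.
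\item[(b)] $|D_\tau k|=\sin\vartheta\le C\sqrt{\Lambda k}$ and $k\le t\le k(1+C|D_\tau k|^2)\le2k$. If $d$ is the signed distance from $\Sigma'$ increasing in the direction $\omega'$, then $|Dd-\omega|\le C|D_\tau k(y)|$ on the segment from $y$ to $y+t(y)\omega$.
\item[(c)] The Jacobian of $\pi$ is $J\pi=\cos\vartheta/\det(I-kA')$, and
\begin{equation}\label{gapeq}
\Delta_\tau k=h-\tr\bigl(A'(I-kA')^{-1}\bigr)+O(\Lambda|D_\tau k|^2).
\end{equation}
\end{itemize}
\end{lemma}

When $j=2$ and $H=-w$ on $\Sigma$, equation \eqref{gapeq} becomes
\begin{equation}\label{gap2}
\Delta_\tau k=\sigma(w\circ\pi-w)-k\,|B\circ\pi|^2\bigl(1+O(\Lambda k)\bigr)+O(\Lambda|D_\tau k|^2).
\end{equation}

We shall consider sequences of smooth open sets $E_n\subset\R^3$ and functions $w_n$ such that
\begin{equation}\label{seq}
H=-w_n\ \text{ on }\pa E_n,\qquad\sup_n\Bigl(\sup_{\pa E_n}|B|+\|Dw_n\|_\infty+\|\Delta w_n\|_\infty\Bigr)<\infty .
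\end{equation}
Let $y_n\in\pa E_n$ be a bounded sequence. Then $w_n(y_n)$ is bounded, so along a subsequence $w_n\to w$ in $C^{1,\alpha}_{\rm loc}$. By Schauder estimates the sheets are bounded in $C^{3,\alpha}$. By the usual patching and diagonal argument (see \cite{La}), along a further subsequence the pointed surfaces $(\pa E_n,y_n)$ converge to a complete connected oriented immersed surface $S$ with $H=-w$. This means that on each compact subset of $S$ the immersion is the $C^2$-limit of embeddings into $\pa E_n$. We call $S$ a {\em limit leaf}.

\begin{lemma}[Collapsing sheets]\label{lm:collapse}
Assume \eqref{seq} and $P(E_n;B_1)\to\infty$. Then, along a subsequence, there is a limit leaf which is a plane, and on this plane $w=0$ and $Dw=0$.
\end{lemma}

Finally, we recall three known results.

\begin{theorem}\label{th:known}
Let $S$ be a complete connected oriented immersed surface with constant mean curvature, and let $Q_0(\vphi):=\int_S|D_\tau\vphi|^2-|B|^2\vphi^2$.
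\begin{itemize}
\item[(a)] If $S\subset\R^3$ and $Q_0\ge0$ on $C_c^\infty(S)$, then $S$ is a plane. The assumption holds if $\Delta_\tau f+|B|^2f\le0$ for some $f>0$.
\item[(b)] If $S\subset\R^3$ is minimal, has bounded curvature and lies in a half-space, then $S$ is a plane.
\item[(c)] If $S\subset\T^3$ is compact and $Q_0\ge0$ on functions with zero average, then $S$ has genus at most three.
\end{itemize}
\end{theorem}

For (a) see \cite{FCS,dCP} if $H=0$ and \cite{dS,LR} if $H\ne0$; compact surfaces are excluded by taking $\vphi=1$. Part (b) is due to Xavier \cite{Xa}. Part (c) is due to Ros \cite{Ros06,Ros07}. Since we need it for immersed surfaces, we recall his argument in Section~\ref{sec:tech}.

\section{A priori estimates for stable sets}\label{sec:est}

The main result of this section is the following estimate, whose constant does not depend on the volume of the set.

\begin{theorem}[Curvature and field estimate]\label{th:main1}
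There is an absolute constant $C$ such that, for all $\gamma>0$, every stable critical set $E\subset\T^3$ satisfies
\[
M(E):=\max\Bigl\{\sup_{\Sigma}|B|,\ \sup_{\T^3}|Dw|^{1/2}\Bigr\}\le C\bigl(1+\gamma^{1/3}+P(E)^{-1/2}\bigr).
\]
\end{theorem}

Before proving it we state two auxiliary results, which hold for all critical sets. The first one selects the point at which we blow up.

\begin{lemma}[Where the field is largest]\label{lm:max}
If $E$ is critical, there is $x\in\Sigma$ such that $|Dw(x)|=\max_{\T^3}|Dw|$ and $\pa_\nu w(x)\le0$.
\end{lemma}

The second one bounds the total curvature without any information on the area.

\begin{proposition}[Total curvature]\label{pr:total}
If $E$ is critical and $\Lambda\ge\max\{1,M(E),2\gamma^{1/3}\}$, then $\int_\Sigma|B|^2\le C\Lambda^3$.
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main1}}]
If the statement fails, there are stable sets $E_n$, with parameters $\gamma_n$ and $M_n:=M(E_n)$, such that
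\begin{equation}\label{contra}
M_n\to\infty,\qquad\gamma_nM_n^{-3}\to0,\qquad P(E_n)M_n^2\to\infty .
\end{equation}
We dilate by $M_n$ and keep the notation $E_n,\Sigma_n,w_n$ for the dilated objects. Let $Q_n$ be the corresponding form $Q$. Now
\[
\max\{\sup|B|,\ \sup|Dw_n|^{1/2}\}=1,\qquad\|\Delta w_n\|_\infty\le8\gamma_nM_n^{-3}\to0 .
\]
We may assume that $\sup|Dw_n|\to g\in[0,1]$. If $g=0$, we place the origin at a point of $\Sigma_n$ where $|B|=1$. If $g>0$, we place it at the point given by Lemma~\ref{lm:max}. In both cases \eqref{seq} holds. Along a subsequence, $w_n$ converges in $C^1_{\rm loc}$ to an entire harmonic function $w$ with bounded gradient. Thus $w$ is affine, and $Dw=ge$ for a unit vector $e$. Let $S$ be a limit leaf through the origin. It is smooth, because $H=-w$ on $S$.

\step{1}{Removal of the volume constraint}
Let $\vphi_n$ be uniformly bounded and uniformly Lipschitz functions on $\Sigma_n$. Assume that their supports lie in a fixed ball of $\R^3$ and are covered by a fixed number of intrinsic unit discs. We claim that
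\begin{equation}\label{strong}
\liminf_nQ_n(\vphi_n)\ge0 .
\end{equation}
For large $n$ we may regard $\vphi_n$ as a function on the compact surface $\Sigma_n/M_n\Z^3$. By \eqref{contra} the area of this surface tends to infinity. On the other hand, intrinsic discs of bounded radius have bounded area, since $|K|\le1$. Hence, given $N\in\mathbb N$, for large $n$ we can find $N$ disjoint intrinsic discs of radius $\de$ that do not meet the support of $\vphi_n$. Let $\psi_1,\dots,\psi_N$ be supported in these discs, with $\int\psi_i=1$ and $\|\psi_i\|_{C^1}\le C$. The function
\[
\tilde\vphi_n:=\vphi_n-\frac1N\Bigl(\int_{\Sigma_n}\vphi_n\Bigr)\sum_{i=1}^N\psi_i
\]
has zero average, and $Q_n(\tilde\vphi_n)\le Q_n(\vphi_n)+C'/N$ with $C'$ independent of $n$ and $N$. In the dilated variables the nonlocal part of the second variation is at most
\[
C\gamma_nM_n^{-3}\iint\frac{|\tilde\vphi_n(x)||\tilde\vphi_n(y)|}{\dist(x,y)} .
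\]
The double integral is bounded in $n$, because $\tilde\vphi_n$ is bounded and is supported in a bounded number of sheets. By stability and \eqref{contra} we get $\liminf_nQ_n(\vphi_n)\ge-C'/N$. This proves \eqref{strong}.

\step{2}{The case $g=0$}
Here $S$ has constant mean curvature and $|B|=1$ at the origin. Transplant any $\vphi\in C_c^\infty(S)$ to $\Sigma_n$ and apply \eqref{strong}. This gives $\int_S|D_\tau\vphi|^2-|B|^2\vphi^2\ge0$. By Theorem~\ref{th:known}(a), $S$ is a plane, which is a contradiction. From now on $g>0$.

\step{3}{Area bounds}
We claim that there is $A<\infty$ such that
\begin{equation}\label{area}
\limsup_n\ \sup_{|z|\le R}P(E_n;B_1(z))\le A\qquad\text{for every }R>0 .
\end{equation}
Otherwise we could choose indices $n_i\to\infty$ and points $z_i$ such that $P(E_{n_i};B_1(z_i))\ge i$ and $|Dw_{n_i}-ge|\le1/i$ on $B_i(z_i)$. Apply Lemma~\ref{lm:collapse} to the sets $E_{n_i}-z_i$. The limit potential has gradient $ge\neq0$ everywhere, while by the lemma its gradient vanishes on a plane. This proves \eqref{area}.

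\step{4}{Rayleigh-Taylor instability}
Let $f_n:=\max\{-\nu_e,0\}$ on $\Sigma_n$, and let $\eta\in C_c^\infty(\R^3)$. Multiplying \eqref{jacobi} by $-\eta^2f_n$ and integrating by parts, we find
\[
Q_n(\eta f_n)=\int_{\Sigma_n}f_n^2|D_\tau\eta|^2-\int_{\Sigma_n}\eta^2f_n\,\pa_ew_n .
\]
By \eqref{area}, Step 1 applies to $\vphi_n=\eta f_n$. Moreover, along a subsequence the measures $f_n\,\Ha^2|_{\Sigma_n}$ converge to a Radon measure $\mu$, with $\mu(B_1(z))\le A$ for all $z$. Since $f_n^2\le f_n$ and $\pa_ew_n\to g$ locally uniformly, \eqref{strong} gives
\[
g\int\eta^2\,d\mu\le\int|D\eta|^2\,d\mu .
\]
As $\mu$ has polynomial growth, we may take $\eta=\exp(-s\sqrt{1+|x|^2})$ with $0<s^2<g$. It follows that $\mu=0$, and therefore $\nu_e\ge0$ on $S$.

By the choice of the origin we also have $\nu_e(0)\le0$. Thus $\nu_e$ has a minimum at the origin, with value zero. But \eqref{jacobi} holds on $S$ as well, and it gives $\Delta_\tau\nu_e(0)=-g<0$. This contradiction concludes the proof.
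\end{proof}

\begin{corollary}\label{co:main}
Statements {\rm(i), (ii), (iii)} of the Main Result hold, and $r(E)\le C\ell$.
\end{corollary}

\begin{proof}
In this proof the constants depend on $m$. The isoperimetric inequality in $\T^3$ bounds $P(E)$ from below, so $M(E)\le C/\ell$ by Theorem~\ref{th:main1}. If $\gamma\ge1$, this gives $|Dv_E|\le C\gamma^{-1}\ell^{-2}\le C\ell$. If $\gamma<1$, the same bound follows from $|\Delta v_E|\le2$. This proves (i).

Statement (ii) follows from Proposition~\ref{pr:total} with $\Lambda=C/\ell$, since $2\pi|\chi(\Sigma_i)|\le\int_{\Sigma_i}|K|\le\frac12\int_{\Sigma_i}|B|^2$.

By the divergence theorem,
\[
\Bigl|\fint_{B_\rho(x)}u_E-m\Bigr|\le\frac3\rho\,\|Dv_E\|_\infty\le\frac{C\ell}\rho .
\]
Hence, for a suitable $\rho_1=C\ell$, each phase fills at least the fraction $(1-|m|)/4$ of every ball of radius $\rho_1$. In particular $r(E)\le\rho_1$. By the relative isoperimetric inequality, the perimeter of $E$ in such a ball is at least $\ell^2/C$. A ball of radius $\rho\ge\rho_1$ contains at least $(\rho/\rho_1)^3/C$ disjoint balls of radius $\rho_1$, and (iii) follows.
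\end{proof}

\section{Rigidity of fine sets and classification for small $\gamma$}\label{sec:rig}

The next theorem says that a critical set is lamellar if its domains are thin compared both with its radii of curvature and with $\gamma^{-1/3}$.

\begin{theorem}[Rigidity]\label{th:rigid}
For every $m\in(-1,1)$ there is $\e_0>0$ with the following property. Let $\gamma>0$ and let $E\subset\T^3$ be a critical set with $\int u_E=m$. If
\[
r(E)\sup_\Sigma|B|\le\e_0\qquad\text{and}\qquad\gamma\,r(E)^3\le\e_0,
\]
then $E$ is lamellar.
\end{theorem}

Its proof is based on the following purely geometric estimates.

\begin{lemma}[Thin layers]\label{lm:thin}
Let $\Om$ be a smooth open subset of a flat three-torus $T$. Assume that $\dist(x,\pa\Om)\le1$ for all $x\in T$, and that $|B|\le\e$ on $\pa\Om$, with $\e$ smaller than an absolute constant.Then the functions $t=t_1^{-1}$ and $k$ of Section~\ref{sec:prel}, which measure the thickness of $\Om$, are defined on all of $\pa\Om$. Let $\zeta$ be harmonic in $\Om$ with $\zeta=-H$ on $\pa\Om$, and set
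\[
\cA:=\int_{\pa\Om}|D_\tau k|^2,\qquad\cB:=\int_{\pa\Om}t\,|B|^2,\qquad\cD:=\int_\Om|D\zeta|^2,\qquad\cZ:=\int_\Om\zeta^2 .
\]
Then
\begin{align}
\Bigl|\int_{\pa\Om}H-\int_{\pa\Om}t\,K\Bigr|&\le C\e\cA,\label{L1}\\
\int_{\pa\Om}t\,H^2&\le C(\cZ+\cD),\label{L2}\\
\cZ&\le C\bigl(\cD+\sqrt{\cA\cD}+\e\cA+\e\cB\bigr),\label{L3}\\
\int_\Om\zeta&\le-\tfrac14\cA+C(\e\cA+\cB+\cZ).\label{L4}
\end{align}
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{th:rigid}}]
We dilate by $1/r(E)$ and call $T$ the dilated torus. Then $|B|\le\e:=\e_0$, and
\[
H=-w\quad\text{on }\Sigma,\qquad-\Delta w=\beta(u_E-m),\qquad0<\beta\le4\e .
\]
Lemma~\ref{lm:thin} applies to both $\Om_+:=E$ and $\Om_-:=T\setminus\overline E$. We mark the corresponding quantities by the subscripts $\pm$. We write $\cA:=\cA_++\cA_-$, and define $\cB,\cD,\cZ$ in the same way.

\step{1}{Control of the curvature}
The mean curvatures of $\pa\Om_+$ and $\pa\Om_-$ are opposite, while their Gauss curvatures agree. Adding \eqref{L1} for the two phases we get
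\[
\Bigl|\int_\Sigma(t_++t_-)K\Bigr|\le C\e\cA .
\]
Since $|B|^2=H^2-2K$, this and \eqref{L2} give $\cB\le C(\cZ+\cD+\e\cA)$. Together with \eqref{L3} we obtain, for small $\e$,
\begin{equation}\label{BZ}
\cB+\cZ\le C\bigl(\cD+\sqrt{\cA\cD}+\e\cA\bigr).
\end{equation}

\step{2}{The energy identity}
Let $z:=\zeta_+$ in $\Om_+$ and $z:=-\zeta_-$ in $\Om_-$. Then $z$ is harmonic off $\Sigma$ and $z=w$ on $\Sigma$. Therefore
\[
\cD=\int_T|Dz|^2=\int_TDz\cdot Dw=\beta\Bigl((1-m)\int_{\Om_+}\zeta_++(1+m)\int_{\Om_-}\zeta_-\Bigr).
\]
Put $\theta:=1-|m|$. By \eqref{L4}, \eqref{BZ} and Young's inequality, if $\e/\theta$ is small enough,
\[
\cD\le\beta\Bigl(-\frac\theta4\cA+C\bigl(\e\cA+\cD+\sqrt{\cA\cD}\bigr)\Bigr)\le\beta\Bigl(-\frac\theta8\cA+\frac C\theta\cD\Bigr)\le-\frac{\beta\theta}8\cA+\frac12\cD .
\]
Hence $\cA=\cD=0$, and $\cB=0$ by \eqref{BZ}. So the components of $\Sigma$ are flat tori. Being disjoint, they are parallel.
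\end{proof}

We can now describe the stable sets when the nonlocal term is weak. No bound on the perimeter is assumed.

\begin{theorem}[Classification for small $\gamma$]\label{th:small}
Let $m\in(-1,1)$ and $\gamma_n\to0^+$. Let $E_n$ be non-lamellar stable critical sets with parameters $\gamma_n$ and $\int u_{E_n}=m$. Then, along a subsequence, the boundaries $\pa E_n$ converge in $C^2$, as immersed surfaces, to a compact connected non-flat surface of constant mean curvature. This surface is stable under volume preserving variations and has genus at most three.
\end{theorem}

\begin{proof}
By Corollary~\ref{co:main} the curvatures are uniformly bounded, and $Dw_n\to0$ uniformly. So \eqref{seq} holds and, along a subsequence, $w_n$ converges to a constant. Since $r(E_n)\le1$, Theorem~\ref{th:rigid} shows that $\sup|B|>\e_0$ on $\pa E_n$ for large $n$. Hence there is a non-flat limit leaf $S\subset\R^3$.

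We claim that $P(E_n)$ is bounded. If not, Lemma~\ref{lm:collapse} provides, along a further subsequence, a plane $\Pi$ which is a limit leaf and on which $w=0$. Then $w\equiv0$, and $S$ is minimal. By Theorem~\ref{th:known}(b), the height above $\Pi$ changes sign on $S$. This function is harmonic on $S$, so it has a zero at which its gradient does not vanish. There $S$ crosses $\Pi$ transversally. This is impossible, because near the crossing both surfaces are $C^1$-limits of discs contained in the embedded surface $\pa E_n$.

Since area and curvature are bounded, a subsequence of $\pa E_n$ converges in $C^2$ to a compact immersed surface $\Sigma_\infty\subset\T^3$ of constant mean curvature. It is diffeomorphic to $\pa E_n$ for large $n$. The terms of $\pa^2J(E_n)$ containing $\gamma_n$ vanish in the limit, so
\[
\int_{\Sigma_\infty}|D_\tau\vphi|^2-|B|^2\vphi^2\ge0\qquad\text{whenever }\int_{\Sigma_\infty}\vphi=0 .
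\]
One component of $\Sigma_\infty$ is not flat. If there were a second component, a locally constant $\vphi$ would violate this inequality. Thus $\Sigma_\infty$ is connected, and Theorem~\ref{th:known}(c) bounds its genus.
\end{proof}

\begin{proof}[\textbf{Proof of the Main Result}]
Corollary~\ref{co:main} gives (i), (ii), (iii) and the upper bound in (iv). If $r(E)\le c\ell$, then $r(E)\sup|B|\le Cc$ by (i), and $\gamma r(E)^3\le c^3$. For $c=c(m)$ small, Theorem~\ref{th:rigid} then shows that $E$ is lamellar. This completes (iv). If (v) failed for every $\gamma_0$, we would obtain a sequence contradicting Theorem~\ref{th:small}.
\end{proof}

\section{Proofs of technical lemmas}\label{sec:tech}

\subsection{Surfaces of bounded curvature}

\begin{proof}[Proof of Lemma~\ref{lm:sheets}]
This is standard. Let $\Lambda=1$. Each point of $\Sigma$ has a neighbourhood in $\Sigma$ which is a graph, with second derivatives bounded by $2$, over a disc of fixed radius in the tangent plane. Suppose that two points are at distance $s$, and that their tangent planes form an angle $\vartheta$ with $\vartheta^2\ge Cs$, where $C$ is large. Then the two graphs cross transversally at distance $O(s/\vartheta)$ from these points, against embeddedness. This proves the first assertion.

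It follows that, for $\de$ small, each point of $\Sigma\cap B_{20\de}$ lies on a graph over $\{|x'|<100\de\}$ with slope at most $C\sqrt\de$. Two such graphs either coincide or are disjoint. There are finitely many of them because $\Sigma$ is properly embedded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:gap}]
In the coordinates of Lemma~\ref{lm:sheets}, the segments from $y$ to $y+t\omega$ and from $y$ to $\pi(y)$ are almost vertical. Hence each of them crosses exactly the sheets between $y$ and $\Sigma'$, once and transversally. This gives openness, smoothness and (a).

Near $y$ we have $k=-d$ on $\Sigma$, and $Dd(y)=\omega'$. Thus $|D_\tau k|=\sin\vartheta$, which is at most $C\sqrt{\Lambda k}$ by Lemma~\ref{lm:sheets}. Let $Z(s):=Dd(y+s\omega)-\omega$. Since $D^2d\,Dd=0$, we have $Z'=-D^2d\,Z$. Therefore $|Z(s)|\le C|Z(0)|\le C\sin\vartheta$ for $0\le s\le t$. As $k=\int_0^t(1-\frac12|Z|^2)\,ds$, part (b) follows.

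Let $P'$ be the orthogonal projection onto $T_{\pi(y)}\Sigma'$. At $y$, the nearest point projection onto $\Sigma'$ has differential $(I-kA')^{-1}P'$, and $D^2d=A'(I-kA')^{-1}P'$. The first formula gives $J\pi$. For \eqref{gapeq}, write
\[
\Delta d=\Delta_\tau d+h\,\pa_\omega d+D^2d[\omega,\omega],
\]
and use $\pa_\omega d=\cos\vartheta=1+O(\sin^2\vartheta)$ and $D^2d[\omega,\omega]=O(\Lambda\sin^2\vartheta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:collapse}]
{\bf Step 1.} Fix a small $s>0$. A single sheet has area at most $Cs^2$ in a ball of radius $s$. So, for large $n$, some ball of radius $s$ centred on $\pa E_n\cap B_2$ meets at least five sheets. Since orientations alternate, there is a point of $\pa E_n\cap B_3$ at which $t_3^{+1}\le Cs$. Letting $s\to0$ slowly, we find a bounded sequence $y_n\in\pa E_n$ with $t_3^{+1}(y_n)\to0$. Let $S$ be a limit leaf of $(\pa E_n,y_n)$, with normal $\omega$.

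Near a point $y$ at which $t_3^{+1}$ is small, the sheet of $y$ and the next three sheets in the direction $\nu(y)$ are graphs $f_0<f_1<f_2<f_3$. The functions $f_0$ and $f_2$ solve the same equation
\[
\Div\frac{Df}{\sqrt{1+|Df|^2}}=w_n(x',f),
\]
while $f_1$ and $f_3$ solve this equation with $-w_n$ in place of $w_n$. Hence $f_2-f_0$ and $f_3-f_1$ are positive solutions of linear uniformly elliptic equations with bounded coefficients. By Harnack's inequality, $t_3^{+1}$ is bounded by a fixed multiple of $t_3^{+1}(y)$ on an intrinsic disc of fixed radius around $y$.

Iterating, $t_3^{+1}\to0$ uniformly on intrinsic discs of any fixed radius around $y_n$. Thus over each compact subset of $S$ there are four consecutive layers of $\pa E_n$ that converge to $S$. The convergence is in $C^2$ by the $C^{3,\alpha}$ bounds. The first two layers have opposite orientations, so the mean curvature of $S$ equals both $-w$ and $w$. Therefore $S$ is minimal and $w=0$ on $S$.

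\medskip\noindent{\bf Step 2.} Let $k_n$ be the gap function on the first layer, with $j=2$ and $\sigma=+1$. Let $\tilde k_n$ be the gap function on the second layer, with $j=2$ and $\sigma=-1$. Both are measured in a direction that tends to $\omega$.

We regard \eqref{gap2} as a linear equation for each of them. Its first order coefficient tends to zero by Lemma~\ref{lm:gap}(b), and $(w_n\circ\pi-w_n)/k\to\pa_\omega w$. Normalize $k_n$ and $\tilde k_n$ to have value one over the base point. By Harnack's inequality and elliptic estimates, along a subsequence they converge to positive $C^2$ functions $\kappa$, $\tilde\kappa$ on $S$ with
\[
\Delta_\tau\kappa=(\pa_\omega w-|B|^2)\kappa,\qquad\Delta_\tau\tilde\kappa=(-\pa_\omega w-|B|^2)\tilde\kappa .
\]
The geometric mean $f:=\sqrt{\kappa\tilde\kappa}$ then satisfies
\[
\Delta_\tau f+|B|^2f=-\tfrac14\bigl|D_\tau\log(\kappa/\tilde\kappa)\bigr|^2f\le0 .
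\]
By Theorem~\ref{th:known}(a), $S$ is a plane. A positive superharmonic function on a plane is constant. Hence $f$ and $\kappa/\tilde\kappa$ are constant, and so is $\kappa$. This gives $\pa_\omega w=0$ on $S$. Since $w=0$ on $S$, we conclude that $Dw=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:known}{\rm(c)}, after Ros]
Suppose that the genus is at least four. The harmonic tangent vector fields form a space of dimension at least eight, which is invariant under the rotation $X\mapsto X^\perp$ by a right angle. So there is a harmonic field $X\ne0$ with $\int_SX=\int_SX^\perp=0$ in $\R^3$.

Sum $Q_0$ over the six Cartesian components of $X$ and $X^\perp$. By Bochner's formula $\int|\nabla X|^2=-\int K|X|^2$, the result is $-\int_SH^2|X|^2$. Hence $H=0$, and each component minimizes $Q_0$ among functions with zero average. It follows that
\[
\Delta_\tau X+|B|^2X=-2\langle\nabla X,B\rangle\,\nu
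\]
is a constant vector. It is zero because $\nu$ is not constant. The same holds for $X^\perp$. Since $\nabla X$ and $B$ are symmetric and trace-free, we get $\nabla X=0$ on the dense set $\{B\ne0\}$. Thus $X$ is a nonzero parallel field, which is impossible in genus at least two.
\end{proof}

\subsection{The a priori estimates}

\begin{proof}[Proof of Lemma~\ref{lm:max}]
Let $g:=\max|Dw|>0$, and choose a unit vector $e$ such that $Dw=ge$ at some point. The function $F:=\pa_ew$ is continuous and has maximum $g$. On the compact set $Y:=\{F=g\}$ we have $Dw=ge$. Differentiating \eqref{EL},
\[
\Delta F=8\gamma\,\nu_e\,\Ha^2|_\Sigma .
\]
Suppose that $\nu_e>0$ at every point of $Y\cap\Sigma$. Then $F$ is subharmonic in a neighbourhood of $Y$, so $Y$ is open and $F\equiv g$. This is impossible, since $F$ has zero average. Hence $\nu_e\le0$ at some point of $Y\cap\Sigma$, and there $\pa_\nu w=g\nu_e\le0$.
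\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:total}]
We dilate by $\Lambda$ and call $T$ the dilated torus, so that $|T|=\Lambda^3\ge1$. Now $|B|\le1$, $|Dw|\le1$ and $|\Delta w|\le1$.

\medskip\noindent{\bf Step 1.} The sets $N^\sigma:=\{y\in\Sigma:\ t_2^\sigma(y)>\de/8\}$, $\sigma=\pm1$, satisfy
\begin{equation}\label{thick}
\Ha^2(N^\sigma)\le C|T| .
\end{equation}
Indeed, order by height the sheets that meet a given ball of radius $\de/100$. A point of $N^\sigma$ in this ball must lie on one of the two highest or the two lowest sheets. So $N^\sigma$ has bounded area in each such ball, and $C|T|$ of these balls cover $T$.

\medskip\noindent{\bf Step 2.} Let $k,\pi,\omega'$ correspond to $j=2$ and $\sigma=+1$. Let $\Theta$ be smooth and nonincreasing, with $\Theta=1$ on $[0,\de/8]$ and $\Theta=0$ on $[\de/4,\infty)$. Set $\eta:=\Theta(k)$ on $U$ and $\eta:=0$ on $\Sigma\setminus U$. Since $k\le t\le2k$, the function $\eta$ is smooth and compactly supported in $U$, and it equals $1$ outside $N^{+1}$. By \eqref{gap2},
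\[
\tfrac12k\,|B\circ\pi|^2\le-\Delta_\tau k+(w\circ\pi-w)+C|D_\tau k|^2 .
\]
We multiply by $\eta^2/k$ and integrate by parts. Using $D_\tau\eta\cdot D_\tau k\le0$ and $Ck\le C\de\le\frac12$, we get
\[
\frac12\int_\Sigma\eta^2|B\circ\pi|^2\le-\frac12\int_\Sigma\eta^2\frac{|D_\tau k|^2}{k^2}+\int_\Sigma\eta^2\,\frac{w\circ\pi-w}{k}\,.
\]
Since $|\omega'-\nu|\le2|D_\tau k|$, we also have
\[
\frac{w(\pi(y))-w(y)}{k}\le\pa_\nu w(y)+2|D_\tau k|+\int_0^k|D^2w|(y+s\omega')\,ds .
\]
Moreover $2|D_\tau k|\le\frac12|D_\tau k|^2/k^2+2k^2$ and $2k^2\le k$. Therefore
\begin{equation}\label{tot}
\frac12\int_\Sigma\eta^2|B\circ\pi|^2\le\int_\Sigma\eta^2\,\pa_\nu w+\int_U\int_0^{k}\bigl(1+|D^2w|(y+s\omega')\bigr)\,ds .
\end{equation}

By the divergence theorem and \eqref{thick}, the first term on the right is at most
\[
\int_E\Delta w+\Ha^2(N^{+1})\le C|T| .
\]
For the second term, note that the map $(y,s)\mapsto x=y+s\omega'$ has Jacobian at least $\frac12$. It takes almost every value at most four times, because $\pi(y)$ must be the point closest to $x$ on one of the two sheets directly above $x$ or the two directly below it. Since $\|D^2w\|_{L^2(T)}=\|\Delta w\|_{L^2(T)}$, the second term is at most $C\int_T(1+|D^2w|)\le C|T|$.

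Finally, $J\pi\le2$, and $\pi(\{\eta=1\})$ contains $\Sigma\setminus N^{-1}$ by Lemma~\ref{lm:gap}(a). By \eqref{thick} and \eqref{tot},
\[
\int_\Sigma|B|^2\le\Ha^2(N^{-1})+2\int_\Sigma\eta^2|B\circ\pi|^2\le C|T| .\qedhere
\]
\end{proof}

\subsection{The rigidity theorem}

\begin{proof}[Proof of Lemma~\ref{lm:thin}]
We write $\Sigma:=\pa\Om$. For $\e$ small, Lemmas~\ref{lm:sheets} and~\ref{lm:gap} apply with $\Lambda=\e$ and $\de/\Lambda\ge100$.

\medskip\noindent{\bf Step 1.} Let $y\in\Sigma$. The point $y-2\nu(y)$ is within distance $1$ of $\Sigma$, hence of a sheet other than that of $y$. This sheet crosses the inner normal line through $y$, so that $k\le t\le4$ on $\Sigma$. By Lemma~\ref{lm:gap}(a), $\pi$ is a diffeomorphism of $\Sigma$ and $k=t\circ\pi$.

In the present case $h=-H$ and $A'=B\circ\pi$. Thus
\[
\tr\bigl(A'(I-kA')^{-1}\bigr)=\frac{H\circ\pi-2k\,K\circ\pi}{\det(I-kA')}=\bigl((H-2tK)\circ\pi\bigr)\,\frac{J\pi}{\cos\vartheta}\,,
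\]
and \eqref{gapeq} reads
\[
\Delta_\tau k=-H-\bigl((H-2tK)\circ\pi\bigr)J\pi+O(\e|D_\tau k|^2).
\]
Integrating over $\Sigma$ and changing variables gives \eqref{L1}. If we first multiply by $k=t\circ\pi$, we get instead
\[
\cA=\int_\Sigma kH+\int_\Sigma t\,(H-2tK)+O(\e\cA).
\]
Since $|t-k|\le C|D_\tau k|^2$ and $|K|\le|B|^2$, this yields
\begin{equation}\label{kH}
\int_\Sigma kH=\frac12\cA+O(\e\cA+\cB).
\end{equation}

\medskip\noindent{\bf Step 2.} Each $x\in\Om$ lies between two consecutive sheets. Let $d_1,d_2\le4$ be its distances from them, and let $y_1,y_2$ be the nearest points. Let $H_i,B_i$ be the values of $H,B$ at $y_i$. The labelling is only local, but symmetric expressions such as $s:=d_1+d_2$ and $d_1d_2$ are well defined and smooth on $\overline\Om$. We have
\begin{equation}\label{lapd}
\Delta d_i=-H_i+O(|B_i|^2),\qquad|Ds|^2=2+2Dd_1\cdot Dd_2 .
\end{equation}

The map $(y,\rho)\mapsto y-\rho\nu(y)$, defined for $y\in\Sigma$ and $0<\rho<t(y)$, has Jacobian $1+O(\e)$. It covers each $x\in\Om$ exactly twice, with $y=y_1$ and $y=y_2$. Along the normal segment from $y$ we have $|Ds|\le C|D_\tau k(y)|$ by Lemma~\ref{lm:gap}(b). On the same segment,
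\[
|\zeta+H(y)|^2\le4\int_0^{t(y)}|D\zeta|^2(y-\rho\nu)\,d\rho .
\]
Consequently
\begin{equation}\label{bulk}
\int_\Om|Ds|^2\le C\cA,\qquad\int_\Om\sum_i|B_i|^2\le C\cB,\qquad\int_\Om\sum_i(\zeta+H_i)^2\le C\cD .
\end{equation}
Also $\int_\Sigma tH^2\le C\int_\Om\sum_iH_i^2$, and \eqref{L2} follows from the last inequality in \eqref{bulk}.

\medskip\noindent{\bf Step 3.} By the maximum principle $|\zeta|\le2\e$. On $\Sigma$ we have $\pa_\nu s=\cos\vartheta-1=O(|D_\tau k|^2)$. Hence
\[
\int_\Om\zeta\,\Delta s=-\int_\Om D\zeta\cdot Ds+\int_\Sigma\zeta\,\pa_\nu s\le C\sqrt{\cA\cD}+C\e\cA .
\]
By \eqref{lapd}, $\Delta s=2\zeta-\sum_i(\zeta+H_i)+O(\sum_i|B_i|^2)$. Using \eqref{bulk}, we get
\[
2\cZ\le C\bigl(\sqrt{\cA\cD}+\e\cA+\sqrt{\cZ\cD}+\e\cB\bigr),
\]
which implies \eqref{L3}.

\medskip\noindent{\bf Step 4.} The function $d_1d_2$ vanishes on $\Sigma$, and $\pa_\nu(d_1d_2)=-k$ there. Since $\zeta$ is harmonic and equals $-H$ on $\Sigma$, Green's formula gives
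\[
\int_\Om\zeta\,\Delta(d_1d_2)=\int_\Sigma kH .
\]
By \eqref{lapd}, $\Delta(d_1d_2)=-2+|Ds|^2+O(|B_1|+|B_2|)$. Therefore, by \eqref{bulk} and \eqref{kH},
\[
2\int_\Om\zeta\le-\int_\Sigma kH+C\e\cA+C\sqrt{\cZ\cB}\le-\frac12\cA+C(\e\cA+\cB+\cZ).
\]
This is \eqref{L4}.
\end{proof}

\end{document}
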